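# THE INTERRUPTION OF CURRENT BY VORTEX FLOW IN A LIQUID CONDUCTOR WITH CONSTANT TRANSPORT COEFFICIENTS: Finite-time collapse in the untruncated MHD equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

A liquid cylinder carrying a direct current is described by the full axisymmetric equations of viscous resistive magnetohydrodynamics (MHD) with constant coefficients. The cylinder contains a transverse insulating crack of zero thickness that moves with the liquid. It is proved that the vortex flow generated by the current draws the crack to the axis in a finite time $t_*$. The radius of the conducting neck is of order $(t_*-t)^{1/2}$, the effective resistance tends to infinity, and the total dissipated energy is finite. The crack may have any depth, and there is no threshold current. The Lundquist and magnetic Prandtl numbers must be small, but the Reynolds number enters this condition only through a logarithm. Without a crack, every axisymmetric perturbation decays.

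## 1. Introduction

Volkov and Iskoldsky [1] (see also [2]) argued that a liquid conductor can cut off its own current through vortex motion alone, with no change in its local conductivity. Their evidence is a three-mode, Lorenz-type truncation of the axisymmetric MHD equations in a cylinder. Above a critical current, the three amplitudes and the effective resistance become infinite in finite time. The present paper asks whether the partial differential equations themselves behave in this way.

For a homogeneous conductor they do not. Lei [3] proved global regularity in this symmetry class in the whole space. In section 4 we check that perturbations decay in the setting of [1], and we identify a term omitted there.

The answer changes when the current is made to converge. Suppose that an insulating crack, carried by the liquid, leaves a circular conducting neck of radius $h(t)$, as in Holm's model of a contact [4]. The Lorentz force then drives the electro-vortex flow known from work with fixed electrodes [5], [6]. This flow pulls the crack inward and concentrates the current further. We prove that this feedback severs the conductor.

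Let $I$ be the current, $\rho$ the density, $\nu$ the kinematic viscosity and $\nu_m$ the magnetic diffusivity. In SI units, put
$$J=\frac{I}{2\pi}\Big(\frac{\mu_0}{\rho}\Big)^{1/2},\qquad \Lambda=[\ln(2+J/\nu)]^{1/2}.$$
If $(J+\nu)\Lambda/\nu_m$ is below a constant that depends only on the geometry, the neck closes at a finite time $t_*$, and
$$c\,\frac{J^2}{J+\nu}\,(t_*-t)\le h(t)^2\le C\,J\Lambda\,(t_*-t).$$

The closest earlier results are of other kinds. Internal pinch instabilities have been studied by linear analysis and simulation [7], [8]. For the ideal plasma column, Bian [9] proved nonlinear instability, that is, departure from equilibrium. Self-intersecting free boundaries [10] and blow-up of the current density [11] have been constructed for ideal MHD. These singularities, like the recent Navier–Stokes ones (see [12] and its references), arise from specially constructed data or forces. We know of no earlier proof of current interruption in an incompressible, viscous and resistive conductor.

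Section 2 sets up the equations, and section 3 proves the collapse. Using vorticity of one sign to drive a marked point to an axis of symmetry follows an idea of [13], [14]. The main new step shows that the flow cannot carry this vorticity away from the neck without also closing the neck. Section 4 treats the critical exponents, the energy and the limits of the result.

## 2. Mathematical model

An incompressible liquid fills a cylinder of radius $r_0$ with an insulating, stress-free wall. We measure length in units of $r_0$ and time in units of $r_0^2/J$, and set
$$\varepsilon=\nu/J,\qquad S=J/\nu_m .$$
Thus $1/\varepsilon$ is the Reynolds number and $S$ is the Lundquist number. The Rayleigh number of [1] is $2S/\varepsilon$.

As in [1], the flow is meridional and the magnetic field is azimuthal. We write the vorticity as $r\Omega$ and the field, in units of its wall value, as $r\Pi$. The cracks are the annuli $h(t)\le r\le1$ in the planes $z=2nL$, $n\in\mathbb Z$. They exert no force. We consider periodic, mirror-symmetric motion, so it suffices to treat the cell $D=\{r<1,\ 0<z<L\}\subset\mathbb R^3$.

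With $\Delta_5=\partial_r^2+3r^{-1}\partial_r+\partial_z^2$, the MHD equations are exactly
$$\partial_t\Omega+u\cdot\nabla\Omega-\varepsilon\Delta_5\Omega=F,\qquad F=-\partial_z(\Pi^2),\tag{1}$$
$$S(\partial_t\Pi+u\cdot\nabla\Pi)=\Delta_5\Pi,\tag{2}$$
$$-\Delta_5\phi=\Omega,\qquad u_r=-r\partial_z\phi,\qquad u_z=2\phi+r\partial_r\phi .\tag{3}$$
No current crosses $\Gamma_h=\{r=1\}\cup\{z=0,\ r\ge h\}$, so Ampère's law fixes the field there. The boundary conditions are
$$\phi=\Omega=0\ \text{ on }\partial D,\qquad \Pi=r^{-2}\ \text{ on }\Gamma_h,\qquad \partial_z\Pi=0\ \text{ on }\partial D\setminus\Gamma_h .\tag{4}$$
The rim of the crack moves with the liquid:
$$\dot h=u_r(h,0,t).\tag{5}$$
We denote by $B_a$ the steady field in a liquid at rest with neck radius $a$. It solves $\Delta_5B_a=0$ under conditions (4) with $h=a$.

Below, $dx=r\,dr\,dz$, and $\|\cdot\|$ is the norm of $L^2(D,dx)$. The constants $c$, $C$ and those hidden in $\lesssim$ depend only on $L$ and $h_0=h(0)$.

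**The velocity.** The operator $\Delta_5$ is the Laplacian of the convex five-dimensional cylinder $\mathcal D=\{r<1,\ 0<z<L\}$, in which the axis is interior. The Dirichlet Green function of a bounded convex domain in $\mathbb R^5$ satisfies $|\nabla_X\mathcal G(X,Y)|\le C|X-Y|^{-4}$ [15].

Let $\alpha$ be the angle between the radial parts of $X$ and $Y$, and let $r'$ be the radius of $Y$. The volume element in $\mathbb R^5$ is a constant times $(r'\sin\alpha)^2$ times that in $\mathbb R^3$, and $r'\sin\alpha\le|X-Y|$. Hence
$$|\nabla\phi(x)|\lesssim\int_D|\Omega(y)|\,|x-y|^{-2}\,d^3y .$$
The right side is a multiple of $(-\Delta)^{-1/2}|\Omega|$, so Hardy's inequality gives $\|\nabla\phi/|x|\,\|\lesssim\|\Omega\|$. Since $\phi=0$ at $z=0$, the one-dimensional Hardy inequality in $z$ then gives $\|\phi/|x|^2\|\lesssim\|\Omega\|$. Together with Hölder's inequality, this yields
$$\sup|\nabla\phi|+\sup|u|\lesssim\|\Omega\|_{L^4},\qquad \|u/|x|^2\|\lesssim\|\Omega\|.\tag{6}$$

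**Solutions.** A solution is a weak solution of (1)–(5) with $\Omega,\Pi\in C_tL^2\cap L^2_tH^1$ and $\Pi$ bounded on compact time intervals, and with $h\in(0,1)$ absolutely continuous.

By (6), the quantities $\sup|u|$, $\sup|u_r/r|$ and $\dot h$ are square integrable in time. A smooth change of the variable $r$, equal to the identity near $0$ and $1$, fixes the rim at the cost of a drift of size $|\dot h|$. The linear problems below are therefore standard parabolic problems in $\mathcal D$. They are uniquely solvable and obey the comparison principle.

Suppose that $\partial_ty+u\cdot\nabla y-k\Delta_5y=f$, with $y=0$ on the wall and homogeneous Dirichlet or Neumann conditions elsewhere. As in [16],
$$\tfrac12\tfrac{d}{dt}\|y\|^2+k\|\nabla y\|^2\le\int fy\,dx,\tag{7}$$
because $\operatorname{div}u=0$ and $\int 2r^{-1}y\,\partial_ry\,dx=-\int y(0,z)^2dz$. For weak solutions, test in $\mathcal D$ with $y\min(r^{-2},s^{-2})$, whose weight is superharmonic, and let $s\to0$.

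Solutions exist for $\Omega(0)\in L^2$ and bounded $\Pi(0)$. To see this, fix a finite time interval and a compact interval $\mathcal J\subset(0,1)$ with $h_0$ in its interior. Given $\bar\Omega$ and $\bar h\in\mathcal J$, compute $\bar u$ from (3), and solve (2) and then (1) with $\bar u,\bar h$. Integrate (5) with right side $\bar u_r(\bar h,0,t)$ and truncate the result to $\mathcal J$.

The maximum principle bounds $\Pi$, and (7) then bounds $\Omega$ in $L^\infty_tL^2\cap L^2_tH^1$, independently of $(\bar\Omega,\bar h)$. If $\bar\Omega$ obeys this bound, then $\partial_t\Omega$ is bounded in $L^2_tH^{-1}(\mathcal D)$ and $\dot h$ in $L^2_t$. By the Aubin–Lions lemma, the map preserves a compact convex subset of $L^2_tL^4\times C_t$. It is continuous because the linear problems have unique solutions. Schauder's theorem gives a solution until $h$ reaches an end of $\mathcal J$.

Repeating the construction gives a maximal solution on some interval $[0,t_*)$. If $t_*<\infty$, then $h$ leaves every compact subset of $(0,1)$.

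## 3. The interruption of the current

**Theorem.** *Let $L>0$ and $0<h_0<1$. There are $\delta_0,c,C>0$, depending only on $L$ and $h_0$, with the following property. Let $\varepsilon,S>0$ satisfy*
$$\delta:=S(1+\varepsilon)\Lambda\le\delta_0,\qquad \Lambda=[\ln(2+1/\varepsilon)]^{1/2}.\tag{8}$$
*Let the liquid start from rest with the steady field $B_{h_0}$ or, more generally, let*
$$0\le\Pi(0)\le h_0^{-2},\qquad \|\Pi(0)-B_{h_0}\|^2\le S,\qquad \|\Omega(0)\|\le S .$$
*Then every maximal solution has $t_*<\infty$, and*
$$\frac{c}{1+\varepsilon}\,(t_*-t)\le h(t)^2\le C\Lambda\,(t_*-t)\qquad(0\le t<t_*).\tag{9}$$

The proof has five steps. We put
$$\beta=(1-h_0)/3,\qquad \lambda=\min(1,L),\qquad m=\min(1,\varepsilon).$$

**Step 1. The velocity of the rim.** Let $\phi_f$ and $u_f$ be given by (3), (4) with $f$ in place of $\Omega$. Define
$$\gamma[f]=\partial_z\phi_f(h,0)=\int Gf\,dx .$$
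The kernel $G$ is nonnegative, and (5) becomes
$$\tfrac{d}{dt}\ln h=-\gamma[\Omega].\tag{10}$$

We first bound $\gamma$ from above. Let $d$ be the distance from $(r,z)$ to $(h,0)$. Comparison with the Poisson kernel of the five-dimensional half-space gives
$$G\lesssim r^2z\int_0^\pi\frac{\sin^2\alpha\,d\alpha}{(d^2+4rh\sin^2\frac\alpha2)^{5/2}}\lesssim\frac{r^2z}{d^2(d^2+rh)^{3/2}}\lesssim\frac{z}{d^2(d+h)} .$$
Here we used $r\le d+h$ and $(d+h)^2\lesssim d^2+rh$. Since $z\le d$, for $h\ge a$ it follows that
$$\int_{d>ma}G^2dx\lesssim\frac1h\ln\Big(1+\frac{h}{ma}\Big)\lesssim\frac{\Lambda^2}{a},\qquad \int_{d<ma}(zG)^2dx\lesssim m^2a .$$
If $f=0$ at $z=0$, then $\|f/z\|\le2\|\nabla f\|$. Therefore
$$\gamma[|f|]\lesssim\Lambda a^{-1/2}\|f\|+m\,a^{1/2}\|\nabla f\|.\tag{11}$$

We next bound $\gamma$ from below. Let $0<\kappa<1$ and $a\le h\le\min(a/\kappa,\,1-\kappa a)$. Let $U\subset D$ lie in $\{|x|\le a/\kappa\}$, at distance at least $\kappa a$ from the axis and from $\partial D$. Then
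$$a^{-2}\int_U|f|\,dx+a^{-4}\int_U|u_f|\,dx\le C_\kappa\,\gamma[|f|].\tag{12}$$

To prove this, note that $\Phi=\phi_{|f|}$ is nonnegative and superharmonic in $\mathcal D$, and $|\phi_f|\le\Phi$. Let $U_1$ and $U_2$ be the neighbourhoods of $U$ of widths $\kappa a/4$ and $\kappa a/2$. Take a ball of radius $\kappa a/2$ in $\mathcal D$ tangent to $z=0$ at a point of the rim.

The mean-value inequality along a chain of balls bounds $\Phi$ from below on the concentric half-size ball by a multiple of its average over $U_2$. Hopf's barrier then gives
$$a^{-4}\int_{U_2}\Phi\,dx\le C_\kappa\,\partial_z\Phi(h,0)=C_\kappa\gamma[|f|].$$
This is a local form of the quantitative Hopf lemma in [17]. Testing $-\Delta_5\Phi=|f|$ with a cutoff, and using the interior $L^1$ gradient estimate, we have
$$\int_{U_1}|f|\le C_\kappa a^{-2}\int_{U_2}\Phi,\qquad \int_U|\nabla\phi_f|\le C_\kappa\Big(a^{-1}\int_{U_1}|\phi_f|+a\int_{U_1}|f|\Big).$$
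These inequalities and (3) give (12).

**Step 2. The field without advection.** Let $P$ solve $S\partial_tP=\Delta_5P$ with $P(0)=B_{h_0}$ and with conditions (4) on the actual moving crack. Throughout this step, $a\le h_0/2$ and $h\ge a$ up to the time considered.

The functions $r^{-2}$ and $1+\sum_n|x-2nLe_z|^{-2}$, truncated at $a^{-2}$, are supersolutions for $P$ and for $B_a$. Also $P\le r^{-2}=B_a$ on $\Gamma_a$. The comparison principle therefore gives
$$0\le P\le B_a\le\min(a^{-2},\,r^{-2},\,C|x|^{-2}),\qquad 0\le\Pi\le a^{-2}.\tag{13}$$

The field $P$ is monotone:
$$\partial_zP\le0\quad\text{in }D.\tag{14}$$
We use the reflection method [18]. Extend $P$ evenly and $2L$-periodically, and fix $0<p<L$. In the slab $p-L<z<p$, the function $P^*=P(r,2p-z,t)$ has no crack. It equals $P$ on the boundary of the slab, and $P^*\le r^{-2}=P$ on the crack of $P$. Hence $P^*\le P$ in the slab, first for the steady initial field and then for all times. Taking $p=(z_1+z_2)/2$ shows that $P(r,z_2)\le P(r,z_1)$ for $z_1<z_2$.

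The decrease is strict at the scale $a$. The function $1-r^2B_a$ is nonnegative and is annihilated by $\partial_r^2-r^{-1}\partial_r+\partial_z^2$. By (13) it is at least $3/4$ at $r=a/2$. Since $(1+3\beta)h_0\le1$, Harnack's inequality along the line $z=\lambda a$ gives
$$P(r,\lambda a,t)\le(1-c)\,r^{-2}\qquad\text{for } a/2\le r\le(2+4\beta)a.\tag{15}$$

Finally, let $Z_a=\min(a^{-2},\max(1,|x|^{-2}))$. Then $w=P-Z_a$ vanishes on $\Gamma_h$, and $|w|\lesssim(a+|x|)^{-2}$. As in (7),
$$\tfrac S2\tfrac d{dt}\|w\|^2+\|\nabla w\|^2\le-\int\nabla Z_a\cdot\nabla w\,dx+2\int r^{-1}\partial_rZ_a\,w\,dx .$$
The last integral and $\|\nabla Z_a\|^2$ are $O(a^{-3})$, while $\|w\|^2\lesssim a^{-1}$. Thus, over any time interval of length $\tau a^2$,
$$\int\|\nabla P\|^2dt\lesssim(\tau+S)\,a^{-1}.\tag{16}$$

**Step 3. The negative vorticity is small.** Put $a_k=2^{-k}h_0$, and let $t_k$ be the first time at which $h=a_k$. We call $[t_{k-1},t_k]$ the $k$th stage, and write $a=a(t)=a_k$ during it. Let
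$$T=N(1+\varepsilon),$$
where $N\ge1$ will be fixed in Step 5. The number $\delta_0$ is chosen last, and implicit constants do not depend on $N$. Note that $S\lesssim\delta$ and $ST\lesssim N\delta$.

We prove by induction that stage $k$ ends within a time $Ta_k^2$. Assume this for the earlier stages. Consider only times $t\le t_{k-1}+Ta_k^2$ at which the solution exists and stage $k$ has not ended.

Let $\theta=\Pi-P$. It satisfies homogeneous boundary conditions and
$$S(\partial_t\theta+u\cdot\nabla\theta+u\cdot\nabla P)=\Delta_5\theta .$$
Apply (7) and move the derivative from $P$ to $\theta$. By (13) and (6),
$$S\tfrac d{dt}\|\theta\|^2+\|\nabla\theta\|^2\le S^2\|Pu\|^2\lesssim S^2\|\Omega\|^2.\tag{17}$$

Suppose provisionally that
$$\|\theta(t)\|^2\le a(t)^{-1},\qquad \int_0^t\|\nabla\theta\|^2\le Ta(t)^{-1}.\tag{18}$$
Then $\|\Pi\|^2\lesssim a^{-1}$, and (13) gives $\|\Pi\|_{L^3}\lesssim a^{-1}$.

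Let $y$ solve (1) with a source $f$ in place of $F$, and with $y=0$ on $\partial D$. Assume that $|f|\le2\Pi q$, where $\int_0^t\|q\|^2\le Q^2Ta(t)^{-1}$ for all $t$ under consideration. Summing the geometric series over the stages gives
$$\int_0^t\|f\|\lesssim QTa^{-3/2},\qquad \int_0^t\|f\|_{L^{6/5}}^2\lesssim Q^2Ta^{-3}.$$
If $\varepsilon\le1$, we use the first bound in (7), together with $T\le2N$. If $\varepsilon\ge1$, we use the second, together with $\|y\|_{L^6}\lesssim\|\nabla y\|$ and $T/\varepsilon\le2N$. In both cases
$$\mathcal N(y):=\Big(\sup_{[0,t]}\|y\|^2+\varepsilon\int_0^t\|\nabla y\|^2\Big)^{1/2}\lesssim\|y(0)\|+NQa^{-3/2}.\tag{19}$$

For $y=\Omega$, take $q=|\nabla\Pi|$. By (16) and (18), we may take $Q\lesssim1$. Then (19) and (17) give
$$\mathcal N(\Omega)\lesssim Na^{-3/2},\qquad S\|\theta\|^2+\int_0^t\|\nabla\theta\|^2\lesssim N^2S^2Ta^{-1}.\tag{20}$$
For small $N^3\delta$ this strictly improves (18), which holds initially. By continuity, (18) and (20) hold throughout.

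Write $F=F_+-F_-$ with $F_\pm\ge0$ its positive and negative parts. Since $\Pi\ge0$, the monotonicity (14) gives
$$F=-2\Pi\,\partial_zP-2\Pi\,\partial_z\theta\ge-2\Pi|\nabla\theta| .$$
Let $E$ solve (1) with source $F_-$, initial value $|\Omega(0)|$ and zero boundary values. Then $E\ge0$. Also $\Omega+E\ge0$, because its source is $F_+$. Hence
$$W:=\Omega+2E\ge\max(|\Omega|,\ \Omega+E).$$
By (20), estimate (19) applies to $E$ with $Q\lesssim NS$, so $\mathcal N(E)\lesssim N^2Sa^{-3/2}$.

Integrate (11) over a time interval of length $\tau a^2$ within the stage. Since $m\le\varepsilon^{1/2}$,
$$\int\gamma[|y|]\,dt\lesssim(\Lambda\tau+\tau^{1/2})\,a^{3/2}\mathcal N(y).\tag{21}$$
Taking $y=E$ and $\tau\le T$, we obtain
$$\int_{t_{k-1}}^t\gamma[E]\,dt\lesssim N^2S\Lambda T=N^3\delta.\tag{22}$$
For small $\delta$, (10) and (22) show that the rim cannot retreat far:
$$a\le h\le(2+2\beta)a\quad\text{during the stage.}\tag{23}$$
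In particular, $h$ stays in a compact subset of $(0,1)$, so the solution continues.

**Step 4. The rim must advance.** We claim that there are $c_1,c_2\in(0,1]$, independent of $N$, with the following property. Put $\tau=c_1/(1+\varepsilon)$. If $\delta$ is small, then on every interval of length $\tau a^2$ within the stage,
$$\int\gamma[W]\,dt\ge c_2\tau^2.\tag{24}$$

The equations keep their form when $x,t,\Pi,\Omega$ are measured in units of $a,a^2,a^{-2},a^{-3}$. We use these units and call the interval $[0,\tau]$. Then $0\le\Pi,P\le1$.

For $\delta$ small in terms of $N$ and $c_1$, we have $S\le\tau$. Estimates (20) and (16) then give
$$\int_0^\tau\|\nabla\theta\|^2\le\delta\tau,\qquad \int_0^\tau\|F\|^2\le C\tau,\tag{25}$$
with $C$ independent of $N$ and $c_1$.

By (23), every radius in $\mathcal I=[2+2\beta,\,2+4\beta]$ lies on the crack. There $\Pi=r^{-2}$ and $\theta=0$. For $r\in\mathcal I$, (15) gives
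$$\int_0^\lambda F\,dz=r^{-4}-\Pi(r,\lambda)^2\ge c-2\int_0^\lambda|\partial_z\theta|\,dz .$$
Using (25) and taking $\delta$ small, we find a constant $c_3>0$ such that
$$\int_0^{\tau/2}\!\!\int_{\mathcal I\times(0,\lambda)}F_+\,dx\,dt\ge3c_3\tau .$$

By (25), the strip $z<\xi$ contributes at most $C\xi^{1/2}\tau$ to this integral. The excess $(F-M)_+\le F^2/M$ contributes at most $C\tau/M$. Fix $\xi$ and $M$ so that both contributions are at most $c_3\tau$. With $U=\mathcal I\times(\xi,\lambda)$, the bounded source $f=\mathbf 1_U\min(F_+,M)$ satisfies
$$\int_0^{\tau/2}\!\!\int f\,dx\,dt\ge c_3\tau .$$

Let $V$ solve (1) with the actual velocity $u$, source $f$, zero boundary values and $V(0)=0$. By comparison,
$$0\le V\le M\tau,\qquad V\le\Omega+E\le W .$$
Choose a smooth cutoff $0\le\zeta\le1$, equal to $1$ on $U$ and supported in a small fixed neighbourhood $U'$ of $U$. Test the equation for $V$ with $\zeta$ and move all derivatives onto $\zeta$. For $\tau/2\le t\le\tau$,
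$$\int V(t)\zeta\,dx\ge c_3\tau-CM\tau\Big(\varepsilon\tau+\int_0^\tau\!\!\int_{U'}|u|\,dx\,dt\Big).$$
Now $\varepsilon\tau\le c_1$. By (12), the flow through $U'$ is controlled by $\gamma[|\Omega|]\le\gamma[W]$. Hence
$$\int V(t)\zeta\,dx\ge c_3\tau-C'\tau\Big(c_1+\int_0^\tau\gamma[W]\,dt\Big),$$
where $C'$ does not depend on $c_1$ or $N$.

Fix $c_1=\min(1,c_3/4C')$. If $\int_0^\tau\gamma[W]\,dt\ge c_1$, then (24) holds, since $c_1\ge\tau^2$. Otherwise $\int V(t)\zeta\,dx\ge c_3\tau/2$ on $[\tau/2,\tau]$. Applying (12) to $V$ then gives $\gamma[W]\ge\gamma[V]\ge c\tau$ on that interval, and (24) follows again.

**Step 5. The duration of a stage.** Suppose that stage $k$ has not ended after a time $Ta^2$. It then contains at least $T/2\tau$ disjoint intervals of length $\tau a^2$. By (24),
$$\int\gamma[W]\,dt\ge\tfrac12c_2\tau T=\tfrac12c_1c_2N .$$
On the other hand, (10) and (22) give
$$\int\gamma[W]\,dt=\ln\frac{2a}{h}+2\int\gamma[E]\,dt\le\ln2+CN^3\delta .$$
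Take $N=3/(c_1c_2)$, and then take $\delta_0$ small enough for all the preceding requirements and for the last expression to be at most $1$. The two inequalities contradict each other. This completes the induction.

For a lower bound, write $t_k-t_{k-1}=\tau_ka_k^2$. By (10), (20) and (21),
$$\ln2\lesssim N(\Lambda\tau_k+\tau_k^{1/2}),$$
so $\tau_k\ge c/\Lambda$. Thus
$$c\,a_k^2/\Lambda\le t_k-t_{k-1}\le N(1+\varepsilon)\,a_k^2 .$$
The times $t_k$ converge, and $h\to0$ at their limit by (23). This limit is therefore $t_*$. For $t$ in stage $k$,
$$c\,a_k^2/\Lambda\le t_{k+1}-t_k\le t_*-t\le C(1+\varepsilon)a_k^2,\qquad a_k\le h(t)\le3a_k .$$
This proves (9). ∎

## 4. Discussion

**Critical exponents.** By (9), the field $1/h$ at the rim is of order $(t_*-t)^{-1/2}$. The mean current density in the neck is of order $(t_*-t)^{-1}$. The average of $\sup|u|$ over $(t,t_*)$ is at least $h(t)/(t_*-t)$, so the velocity is unbounded.

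Define the effective resistance $R_{\rm eff}$ of a cell as its Joule power divided by $I^2$, and let $\sigma$ be the conductivity. The whole current crosses every hemisphere $|x|=s$ with $h<s<\lambda$. The Cauchy–Schwarz inequality on these hemispheres gives
$$R_{\rm eff}\ge\frac1{2\pi\sigma r_0}\Big(\frac1h-\frac1\lambda\Big).$$
Hence $R_{\rm eff}\to\infty$ at least as fast as $(t_*-t)^{-1/2}$, and the conductor separates into strata of thickness $2Lr_0$.

The exponent $1/2$ is the one suggested by dimensional analysis, since $J$ is a diffusivity. It also appears in a second three-mode model quoted in [1] for the splitting stage. For $J\ge\nu$, the two sides of (9) agree up to the factor $\Lambda$. The collapse time then lies between $c/\Lambda$ and $C$ times the Alfvén time of the neck.

**Energy.** In the main model of [1] the power grows like $(t_*-t)^{-2}$, which requires infinite energy. Here the energy is finite. In this paragraph constants may depend on $\varepsilon$ and $S$.

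Test (1) with $r^2\phi$ and the equation for $\theta$ with $r^2\theta/S$, and add. For $\mathcal E=\|u\|^2+\|r\theta\|^2$, the terms $ru_r(\theta^2+2P\theta)$ cancel and we obtain
$$\tfrac12\dot{\mathcal E}+\varepsilon\|r\Omega\|^2+S^{-1}\|r\nabla\theta\|^2=-\int ru_rP^2dx+\int r^2P\,u\cdot\nabla\theta\,dx .$$
By (13), (6) and (20),
$$\|rP^2\|\lesssim a^{-3/2},\qquad \|rPu\|^2\lesssim\|u\|\,\|u/|x|^2\|\lesssim a^{-3/2}\|u\|.$$
Therefore
$$\dot{\mathcal E}+2\varepsilon\|r\Omega\|^2+S^{-1}\|r\nabla\theta\|^2\lesssim a^{-3/2}\mathcal E^{1/2}.$$
Since $\int_0^{t_*}a^{-3/2}dt\le T\sum a_k^{1/2}<\infty$, the quantity $\mathcal E$ is bounded and both dissipation terms are integrable.

For $w=P-Z_a$, testing with $r^2w$ gives
$$S\tfrac d{dt}\|rw\|^2+\|r\nabla w\|^2\le\|r\nabla Z_a\|^2\lesssim a^{-1}.$$
When $a$ is halved, $\|rw\|^2$ changes by $O(a)$. Summation over the stages shows that $\|r\nabla P\|^2$ is integrable. The dimensionless current density satisfies $\|j\|^2=\|r\nabla\Pi\|^2+2L$. Thus the kinetic and magnetic energies stay bounded, and $\int_0^{t_*}R_{\rm eff}\,dt<\infty$.

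**The conductor without a crack.** This is the setting of [1], with $h\equiv1$. The uniform current is $\Pi=1$, and $\Pi-1$ satisfies (2) with homogeneous boundary conditions. The maximum principle keeps $\Pi$ bounded. By (7) and Poincaré's inequality, $\|\Pi-1\|$ decays exponentially for every $u$. Then
$$\tfrac d{dt}\|\Omega\|^2+\varepsilon\|\nabla\Omega\|^2\le\varepsilon^{-1}\|\Pi^2-1\|^2,$$
so $\|\Omega\|$ also decays exponentially, at every current. This is a bounded-domain consequence of the structure used in [3].

The instability in [1] comes from the term $-u_r\partial_rH_1$ in its Eq. (38), where $H_1\propto r$ is the unperturbed field. The induction equation also contributes $u_rH_1/r$, which cancels this term and is omitted there.

**Range of validity.** Condition (8) says that the Lundquist number $S$ and the magnetic Prandtl number $S\varepsilon$ are both small compared with $1/\Lambda$. If the magnetic Prandtl number is small enough for the given geometry, (8) holds for every nonzero current up to a maximum. It also permits arbitrarily large Reynolds and Rayleigh numbers.

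For example, take $\rho=10^4\ \mathrm{kg/m^3}$, $\nu=3\cdot10^{-7}\ \mathrm{m^2/s}$, $\nu_m=0.2\ \mathrm{m^2/s}$ and $I=1$ kA. Then $1/\varepsilon\approx6\cdot10^3$ and $\delta\approx0.03$. We have not computed $\delta_0$, and the value supplied by the proof decreases for shallow cracks.

The crack is an ingredient absent from [1], and it is idealized as having no thickness or surface tension. Axial and mirror symmetry are assumed, so the non-axisymmetric Tayler instability [8] is excluded. Large $S$, an external circuit and the uniqueness of solutions are not treated. The theorem applies to every solution in the class of section 2.

## 5. Conclusions

- Vortex flow interrupts a direct current in finite time at constant transport coefficients. This has been proved for the full axisymmetric MHD equations in a cylinder with a mobile insulating crack, under condition (8).

- There is no threshold current. The neck radius is of order $(t_*-t)^{1/2}$, the resistance diverges, and the energy consumed is finite. The upper bound on $t_*$ is uniform as the Reynolds number grows.

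- In the homogeneous cylinder of [1], the uniform current is globally stable under the axisymmetric equations (1)–(4), so the interruption predicted there does not occur.
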